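\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pfbreak}{\medskip\begin{center}*\qquad *\qquad *\end{center}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\del}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Hopf's Formula as a pushout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hopf's Formula and the Stallings-Stammbach Sequence for cotriple homology in exact sequentiable categories, and so in semi-abelian ones. The two sides of the formula come from two ways of computing one pushout. Neither the Snake Lemma nor the long exact homology sequence is needed.
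\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

When a group is written as a quotient $F/R$ of a free group, its second integral homology is $(R\cap[F,F])/[R,F]$. This is Hopf's Formula~\cite{Hopf}. Everaert and Van der Linden~\cite{EVdL1,EVdL2} carried it over to semi-abelian categories, along with the five-term sequence of Stallings and Stammbach~\cite{Stallings,Stammbach}. We take the most general form of their result, Theorems~4.2.4 and~4.2.5 of~\cite{Thesis}, as the main theorem of that work, and give it a simpler proof. The notation is explained in the text.

\begin{thm}
Let $U$ be the reflector of an exact sequentiable category $\Ac$ onto a Birkhoff subcategory $\Bc$, and $V$ the kernel of its unit. Let $\G$ be a comonad on $\Ac$ whose counit consists of projective presentations. Write $H_n=H_n(\cdot,U)_{\G}$.
\begin{enumerate}
\item For every projective presentation $p\colon P\to X$ there are isomorphisms, natural in $X$,
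\[
H_1X\cong UX\qquad\text{and}\qquad H_2X\cong\frac{K[p]\cap VP}{V_1p}.
\]
\item Every regular epimorphism $f\colon Y\to X$ with kernel $K$ induces an exact sequence in $\Bc$, natural in $f$,
\[
H_2Y\xrightarrow{H_2f}H_2X\longrightarrow\frac{K}{V_1f}\longrightarrow H_1Y\xrightarrow{H_1f}H_1X\longrightarrow1.
\]
\end{enumerate}
\end{thm}

As in~\cite{Thesis}, the category $\Ac$ need not have a zero object or coproducts. The further hypothesis made there, that the comonad preserves regular epimorphisms, turns out to be unnecessary.

Here is the idea. Let $\epsilon\colon A\to X$ be the simplicial resolution given by $\G$. The object $N_1A$ of its Moore complex has two quotients, $N_1UA$ and $K[\epsilon]$. Form their pushout:
\begin{equation}\label{Square}
\vcenter{\xymatrix{N_1A\ar@{->>}[r]^-{\del_1}\ar@{->>}[d]_-{\eta}&K[\epsilon]\ar@{.>>}[d]\\
N_1UA\ar@{.>>}[r]&Q.}}
\end{equation}
Seen from the left, $Q$ is $N_1UA$ modulo boundaries. Seen from above, it is $K[\epsilon]/V_1\epsilon$. So the kernel of $Q\to UA_0$ is at once the left and the right hand side of Hopf's Formula.
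\pfbreak

\noindent The proof in~\cite{EVdL2,Thesis}, modelled on the case of crossed modules~\cite{CCG}, compares two exact sequences. One is a sequence of Baer invariants, obtained from the Snake Lemma. The other is a long exact homology sequence, which rests on the Snake Lemma and on the theorem that regular epimorphisms of simplicial objects are Kan fibrations. Matching their terms takes a further study of the kernel of $\G f$. Everaert, Gran and Van der Linden~\cite{EGVdL} found a more direct proof, which combines the long exact homology sequence with the theory of central extensions; see also~\cite{GVdL}. The recent computation of $H_2$ by Culot and Everaert~\cite{CE} uses the long exact homology sequence together with threefold extensions. We use none of these tools, and no result of~\cite{Thesis}. Beyond the basics of exact categories, the proof of the Theorem assumes only the two standard properties (M) and (C) stated in Section~\ref{Section-Context}.

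Section~\ref{Section-Context} derives two lemmas from those properties. Section~\ref{Section-Baer} proves the five-term sequence for Baer invariants, including the extra term of~\cite[Theorem~3.3.10]{Thesis}. Section~\ref{Section-Hopf} computes the pushout~\eqref{Square} and completes the proof. In Section~\ref{Section-Cohomology} we deduce the Hochschild-Serre Sequence as well.

The auxiliary results are known, and are proved here so that the whole argument is on the page. Chasing with differences is Z.~Janelidze's method of subtractive spans~\cite{ZJanelidze}. Lemma~\ref{Lemma-Pushout} is a form of a theorem of Carboni, Kelly and Pedicchio~\cite{CKP}. Presenting $Y$ and $X$ by the same projective object is classical~\cite{Froehlich,EVdL1}; a categorical treatment of the five-term sequence is also given in~\cite{EG}. Lemma~\ref{Lemma-Moore} is Moore's argument with degeneracies~\cite{Moore}, and Proposition~\ref{Proposition-Comonad} uses the usual contraction of a cotriple resolution~\cite{BarrBeck}. Finally, for groups and algebras it is well known that Hopf's Formula can be read off from the long exact sequence of $VA\to A\to UA$. Our contribution is the observation that the single pushout~\eqref{Square} can replace that sequence, in full generality.

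\section{Differences and pushouts}\label{Section-Context}

A category is \emph{quasi-pointed} when it has an initial object $0$ and a terminal object $1$, and $0\to1$ is a monomorphism. A morphism is \emph{zero} when it factors through $0$; two parallel zero morphisms are equal. The \emph{kernel} $K[f]$ of $f\colon Y\to X$ is the pullback of $0\to X$ along $f$, and $(R[f],k_0,k_1)$ denotes the kernel pair of $f$. A quasi-pointed, regular and protomodular category is called \emph{sequentiable}~\cite{Bourn2001}. We use protomodularity only through two consequences:
\begin{itemize}
\item[(M)] every reflexive relation is an equivalence relation~\cite{Bourn1996};
\item[(C)] every regular epimorphism $f$ is a cokernel of its kernel: a morphism which vanishes on $K[f]$ factors uniquely through $f$~\cite{Bourn1991,Bourn2001}.
\end{itemize}
A sequence is \emph{exact} when the image of each arrow is the kernel of the next. A final ``$\to1$'' means that the preceding arrow is a regular epimorphism. A \emph{presentation} is a regular epimorphism, and it is \emph{projective} when its domain is projective with respect to regular epimorphisms.

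\begin{assumption}
Throughout, $\Ac$ is Barr exact and sequentiable, and every object has a projective presentation. (In the Theorem, the comonad supplies these.)
\end{assumption}

An \emph{element} of $Y$ is a morphism $y\colon T\to Y$ with $T$ projective. The elements in any one argument share the same $T$. A subobject is determined by its elements, and the elements of a finite limit are computed as in sets. A morphism is a regular epimorphism precisely when it is surjective on elements, so the direct image $f(M)$ of a subobject $M$ consists of the $fy$ with $y\in M$. As soon as one element lies in a kernel, $T$ maps to $0$. Then every object has a zero element with domain $T$, and all morphisms preserve it.

Factoring a morphism through its image shows that every kernel $M\subseteq Y$ is the kernel of a regular epimorphism. By (C) this is its cokernel $Y\to Y/M$. If $M\subseteq L\subseteq Y$, then $M$ is a kernel in $L$, and $L/M$ is the image of $L$ in $Y/M$. In particular, when $u\colon Y\to Z$ vanishes on $M$, the induced morphism $Y/M\to Z$ has kernel $K[u]/M$.

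\begin{lemma}\label{Lemma-Difference}
Let $f$ and $g$ be morphisms with domain $Y$, and let $y$, $y'\in Y$ satisfy $fy=fy'$ and $gy'=0$. Then there is $d\in Y$ with $fd=0$ and $gd=gy$.
\end{lemma}
\begin{proof}
Consider the relation on $Y$ consisting of the pairs $(a,b)$ such that $fa=fc$ and $gc=gb$ for some $c$; it is the image of $R[f]\times_YR[g]\to Y\times Y$. It is reflexive, hence symmetric by (M). Taking $c=y'$ shows that it contains $(y,0)$. So it contains $(0,y)$, and a corresponding $c$ is the required $d$.
\end{proof}

\begin{notation}
We write $d=y-y'$. Since $f$ and $g$ may take values in products, the lemma applies to any finite list of morphisms, each of which either identifies $y$ with $y'$ or sends $y'$ to zero. They all take on $y-y'$ the value which the notation suggests. The element $y-y'$ depends on the list, so we always say \emph{relative to} which morphisms it is formed.
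\end{notation}

\begin{lemma}\label{Lemma-Pushout}
Let $f\colon Y\to X$ and $g\colon Y\to Z$ be regular epimorphisms. Then $g(K[f])$ and $f(K[g])$ are kernels, and there is a unique isomorphism
\[
Z/g(K[f])\cong X/f(K[g])
\]
commuting with the morphisms from $Y$. In particular, the direct image of a kernel along a regular epimorphism is a kernel.
\end{lemma}
\begin{proof}
The image of $R[f]$ along $g\times g$ is a reflexive relation on $Z$. By (M) and exactness it is the kernel pair of a regular epimorphism $q$. So $z\in K[q]$ precisely when $z=gy$ for some $y$, $y'$ with $fy=fy'$ and $gy'=0$. By Lemma~\ref{Lemma-Difference} we may then take $y'=0$, whence $K[q]=g(K[f])$.

By (C), a morphism with domain $Y$ factors through $qg$ precisely when it vanishes on both $K[g]$ and $K[f]$. This description is symmetric in $f$ and $g$: both quotients are the pushout of $f$ and $g$.
\end{proof}

\section{Baer invariants}\label{Section-Baer}

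Let $\Bc$ be a \emph{Birkhoff subcategory} of $\Ac$, that is, a full reflective subcategory closed under subobjects and regular quotients. It contains $1$, hence $0$, and its kernels, images and quotients are those of $\Ac$. We write $U$ for the reflector, $\eta_Y\colon Y\to UY$ for the unit, and $VY=K[\eta_Y]$. The image of $\eta_Y$ lies in $\Bc$, so $\eta_Y$ is a regular epimorphism. By naturality of $\eta$, every morphism $Y\to X$ sends $VY$ into $VX$.

\begin{lemma}\label{Lemma-Birkhoff}
If $f\colon Y\to X$ is a regular epimorphism, then $f(VY)=VX$, and $Uf$ is a regular epimorphism with kernel $\eta_Y(K[f])$.
\end{lemma}
\begin{proof}
Lemma~\ref{Lemma-Pushout} gives $X/f(VY)\cong UY/\eta_Y(K[f])$. This object lies in $\Bc$, so the quotient map from $X$ factors through $\eta_X$. Hence $VX\subseteq f(VY)$, and equality holds. The isomorphism now reads $UX\cong UY/\eta_Y(K[f])$.
\end{proof}

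\begin{definition}
For a presentation $f\colon Y\to X$ put
\[
V_1f=\{y\in Y\mid(0,y)\in V(R[f])\}=k_1\bigl(K[k_0]\cap V(R[f])\bigr).
\]
As the image of the kernel of $(k_0,\eta_{R[f]})$ along the split epimorphism $k_1$, this is a kernel in $Y$. It is contained in $K[f]\cap VY$. So $\eta_Y$ induces a morphism
\[
\lambda_f\colon Cf=\frac{K[f]}{V_1f}\longrightarrow UY,
\qquad\text{with kernel}\qquad
\Delta f=\frac{K[f]\cap VY}{V_1f}.
\]
\end{definition}

A \emph{morphism of presentations} $(u_0,u)\colon f'\to f$ is a commutative square $fu_0=uf'$. It induces $R[f']\to R[f]$, so $V_1$, $C$ and $\Delta$ are functors and $\lambda$ is natural. By Lemma~\ref{Lemma-Birkhoff}, the image of $\lambda_f$ is the kernel of $Uf$, and its cokernel is $UX$. The morphism $(0,1)\colon K[f]\to R[f]$ shows that $V(K[f])\subseteq V_1f$; hence $Cf$ and $\Delta f$ lie in $\Bc$.

\begin{remark}\label{Remark-V1}
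The subobject $V(R[f])$ of $Y\times Y$ is a reflexive relation on $VY$. So it is the kernel pair of its coequalizer $c$, and $K[c]=V_1f$. Thus our $V_1f$ is the one of~\cite[Proposition~3.2.3]{Thesis}, where it is defined as $K[c]$, and $c$ is the quotient $VY\to VY/V_1f$.
\end{remark}

\begin{proposition}\label{Proposition-Baer}
The morphism $\Delta(u_0,u)$ does not depend on $u_0$.
\end{proposition}
\begin{proof}
If $fu_0=fv_0$, then $(u_0,v_0)$ factors through $R[f]$, so that $c\circ Vu_0=c\circ Vv_0$. Now restrict to $K[f']$, noting that $\Delta f\subseteq VY/V_1f$.
\end{proof}

Any morphism of $\Ac$ lifts to a morphism between given projective presentations of its domain and codomain. It follows that $\Delta V(X)=\Delta p$, for $p$ a projective presentation of $X$, defines a functor $\Delta V\colon\Ac\to\Bc$. Up to canonical isomorphism it is independent of the presentations chosen.

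\begin{lemma}\label{Lemma-Composite}
Let $p\colon P\to Y$ and $f\colon Y\to X$ be regular epimorphisms. Then $i=C(1_P,f)$ and $j=C(p,1_X)$ form an exact sequence
\[
Cp\xrightarrow{\ i\ }C(fp)\xrightarrow{\ j\ }Cf\longrightarrow1.
\]
\end{lemma}
\begin{proof}
We first show that $p(V_1(fp))=V_1f$. One inclusion is functoriality. For the other, let $y\in V_1f$. Since $p\times p\colon R[fp]\to R[f]$ is surjective on elements, Lemma~\ref{Lemma-Birkhoff} gives $(a,b)\in V(R[fp])$ with $pa=0$ and $pb=y$. Then $a\in VP$, so $(a,a)\in V(R[fp])$. The difference $(a,b)-(a,a)$, formed in $V(R[fp])$ relative to $k_0$ and $pk_1$, is a pair $(0,b')$ with $pb'=y$. Thus $y\in p(V_1(fp))$.

Now apply Lemma~\ref{Lemma-Pushout} to the regular epimorphisms $K[fp]\to C(fp)$ and $p\colon K[fp]\to K[f]$. Their kernels are $V_1(fp)$ and $K[p]$, so $i(Cp)$ is a kernel and $C(fp)/i(Cp)\cong K[f]/V_1f$.
\end{proof}

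\begin{theorem}\label{Theorem-Baer-Sequence}
A regular epimorphism $f\colon Y\to X$ with kernel $K$ induces an exact sequence in $\Bc$, natural in $f$,
\[
0\to L\to\Delta V(Y)\xrightarrow{\Delta Vf}\Delta V(X)\to\frac{K}{V_1f}\xrightarrow{\lambda_f}UY\xrightarrow{Uf}UX\to1.
\]
Here $L=(K[p]\cap V_1(fp))/V_1p$, for a projective presentation $p\colon P\to Y$.
\end{theorem}
\begin{proof}
Present $X$ by $fp$. Then $\Delta Vf\colon\Delta p\to\Delta(fp)$ is the restriction of $i$, and we let the next arrow be the restriction of $j$. We have $K[i]=L\subseteq\Delta p$, which gives exactness at $L$ and at $\Delta V(Y)$.

Since $\lambda_{fp}\circ i=\lambda_p$, an element $x$ of $Cp$ lies in $\Delta p$ precisely when $ix$ lies in $\Delta(fp)$. By Lemma~\ref{Lemma-Composite}, $\Delta(fp)\cap K[j]=i(\Delta p)$, which is exactness at $\Delta V(X)$.

By Lemma~\ref{Lemma-Birkhoff}, an element of $K\cap VY$ lifts to $VP$, and the lift lies in $K[fp]$. So $j(\Delta(fp))=\Delta f=K[\lambda_f]$, which is exactness at $K/V_1f$. Exactness of the remaining part is Lemma~\ref{Lemma-Birkhoff} again.

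Finally, given $(u_0,u)\colon f'\to f$, lift $u_0$ to the projective presentations $p'$ and~$p$. This gives a morphism from the diagram $p'\to f'p'\to f'$ to the diagram $p\to fp\to f$, and the sequence is a functor of that diagram.
\end{proof}

The object $L$ is the kernel of the morphism $\gamma\colon V_1(fp)/V_1p\to K$ induced by~$p$, so this is Theorem~3.3.10 of~\cite{Thesis}.

\section{Hopf's Formula and the Stallings-Stammbach Sequence}\label{Section-Hopf}

Let $A$ be a simplicial object, with faces $\del_i$ and degeneracies $\sigma_i$. Its \emph{Moore complex} has $N_0A=A_0$ and $N_nA=\bigcap_{i<n}K[\del_i]\subseteq A_n$, with boundary $d_n$ the restriction of $\del_n$. We put
\[
Z_1A=K[\del_0]\cap K[\del_1]\subseteq A_1
\qquad\text{and}\qquad
B_1A=\del_2(N_2A)\subseteq Z_1A.
\]
Faces are split epimorphisms, so the images of the $d_n$ are kernels by Lemma~\ref{Lemma-Pushout}. The homology objects $H_0NA=A_0/\del_1(N_1A)$ and $H_1NA=Z_1A/B_1A$ are the cokernel and the kernel of the morphism
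\[
\bar d_1\colon N_1A/B_1A\to A_0
\]
induced by $d_1$.

A comonad $\G=(G,\delta,\epsilon)$ on $\Ac$ assigns to $X$ a simplicial object $\G X$, augmented by $\epsilon_X\colon GX\to X$, with $(\G X)_n=G^{n+1}X$, $\del_i=G^i\epsilon_{G^{n-i}X}$ and $\sigma_i=G^i\delta_{G^{n-i}X}$. The \emph{cotriple homology} of $X$ is $H_n(X,U)_{\G}=H_{n-1}NU\G X$.

\begin{assumption}
From now on, each $\epsilon_X$ is a projective presentation.
\end{assumption}

\begin{definition}
An augmented simplicial object $\epsilon\colon A\to X$ is a \emph{$1$-resolution} when $\epsilon$ and $(\del_0,\del_1)\colon A_1\to R[\epsilon]$ are regular epimorphisms and $B_1A=Z_1A$.
\end{definition}

\begin{proposition}\label{Proposition-Comonad}
For every $X$, the augmented simplicial object $A=\G X$ is a $1$-resolution.
\end{proposition}
\begin{proof}
Put $A_{-1}=X$, and read $\del_0$ as $\epsilon_X$ on $A_0$. For a projective $T$ choose a section $s$ of $\epsilon_T$. To an element $x\colon T\to A_n$ associate $hx=Gx\circ s\colon T\to A_{n+1}$. Naturality of $\epsilon$ and functoriality of $G$ give
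\[
\del_0hx=x\qquad\text{and}\qquad\del_{i+1}hx=h\del_ix\quad(0\leq i\leq n).
\]

The image of $(\del_0,\del_1)$ is a reflexive relation on $A_0$, hence an equivalence relation. It contains $(x,h\epsilon_Xx)$ for every $x\in A_0$. So it contains every pair $(x,x')$ with $\epsilon_Xx=\epsilon_Xx'$.

Now let $z\in Z_1A$, and let $e\in A_1$ be the value of $h$ at $0\in A_0$. The following elements of $A_2$ have the faces shown; differences are relative to $\del_0$, $\del_1$, $\del_2$.
\[
\begin{array}{lc@{\qquad}lc@{\qquad}lc}
hz&(z,e,e)&h0&(0,e,e)&a=hz-h0&(z,0,0)\\
\sigma_0z&(z,z,0)&a&(z,0,0)&b=\sigma_0z-a&(0,z,0)\\
\sigma_1z&(0,z,z)&b&(0,z,0)&w=\sigma_1z-b&(0,0,z)
\end{array}
\]
Thus $w\in N_2A$ and $z=\del_2w$.
\end{proof}

\begin{lemma}\label{Lemma-Moore}
For every simplicial object $A$ and every $n$, we have $\eta(N_nA)=N_nUA$.
\end{lemma}
\begin{proof}
One inclusion is naturality of $\eta$. Let $u\in N_nUA$, and choose $w\in A_n$ with $\eta w=u$. Suppose that $i<n$ and that $\del_jw=0$ for all $j<i$. The element $w'=\sigma_i\del_iw$ satisfies
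\[
\del_iw'=\del_iw,\qquad\eta w'=\sigma_i\del_iu=0,\qquad
\del_jw'=\sigma_{i-1}\del_{i-1}\del_jw=0\quad(j<i).
\]
So $w-w'$, formed relative to $\eta$, $\del_0$, \dots, $\del_i$, is a lift of $u$ on which $\del_0$, \dots, $\del_i$ vanish. After $n$ such steps the lift lies in $N_nA$.
\end{proof}

We can now compute the pushout~\eqref{Square}.

\begin{theorem}\label{Theorem-Pushout}
For a $1$-resolution $\epsilon\colon A\to X$ there is an isomorphism
\[
\theta\colon\frac{N_1UA}{B_1UA}\longrightarrow\frac{K[\epsilon]}{V_1\epsilon}
\qquad\text{with}\qquad\lambda_\epsilon\circ\theta=\bar d_1,
\]
natural in the $1$-resolution.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lemma-Moore}, $\eta\colon N_1A\to N_1UA$ is a regular epimorphism; its kernel is $N_1A\cap VA_1$. For $x\in K[\epsilon]$ the pair $(0,x)\in R[\epsilon]$ lifts to $A_1$. So $\del_1\colon N_1A\to K[\epsilon]$ is a regular epimorphism too; its kernel is $Z_1A$. Lemma~\ref{Lemma-Pushout} gives
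\[
\frac{N_1UA}{\eta(Z_1A)}\cong\frac{K[\epsilon]}{\del_1(N_1A\cap VA_1)}.
\]
On the left, Lemma~\ref{Lemma-Moore} shows that
\[
\eta(Z_1A)=\eta\del_2(N_2A)=\del_2(N_2UA)=B_1UA.
\]
On the right, $(\del_0,\del_1)$ maps $VA_1$ onto $V(R[\epsilon])$ by Lemma~\ref{Lemma-Birkhoff}, so
\[
\del_1(N_1A\cap VA_1)=\{x\mid(0,x)\in V(R[\epsilon])\}=V_1\epsilon.
\]
The isomorphism $\theta$ so obtained commutes with the regular epimorphisms from $N_1A$. Hence it is natural, and $\lambda_\epsilon\circ\theta=\bar d_1$ because both sides are induced by $\eta\del_1\colon N_1A\to UA_0$.
\end{proof}

\begin{theorem}[Hopf's Formula]\label{Theorem-Hopf}
There are isomorphisms, natural in $X$,
\[
H_1(X,U)_{\G}\cong UX\qquad\text{and}\qquad H_2(X,U)_{\G}\cong\Delta V(X).
\]
\end{theorem}
\begin{proof}
The left hand sides are the cokernel and the kernel of $\bar d_1$ for $U\G X$. The right hand sides are the cokernel and the kernel of $\lambda_{\epsilon_X}$. Apply Theorem~\ref{Theorem-Pushout} to $\G X$, which Proposition~\ref{Proposition-Comonad} allows.
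\end{proof}

Substituting these isomorphisms in Theorem~\ref{Theorem-Baer-Sequence} completes the proof of the Theorem of the Introduction:

\begin{corollary}[Stallings-Stammbach Sequence]
A regular epimorphism $f\colon Y\to X$ with kernel $K$ induces an exact sequence in $\Bc$, natural in $f$,
\[
H_2(Y,U)_{\G}\to H_2(X,U)_{\G}\to\frac{K}{V_1f}\to H_1(Y,U)_{\G}\to H_1(X,U)_{\G}\to1,
\]
whose first and fourth arrows are induced by $f$.\qed
\end{corollary}

\begin{remark}
Theorem~\ref{Theorem-Pushout} does not ask any $A_n$ to be projective. It applies, for instance, to the nerve $A$ of the kernel pair of a projective presentation of $X$, for which $Z_1A=0$. So $H_1NUA\cong H_2(X,U)_{\G}$. Up to the convention chosen for the Moore complex, this is the comparison between \v Cech and cotriple homology due to Culot and Everaert~\cite{CE}; see~\cite{AVdL} for higher degrees.
\end{remark}

\section{The Hochschild-Serre Sequence}\label{Section-Cohomology}

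Theorem~\ref{Theorem-Pushout} identifies a two-term complex, and not only its homology. This makes the cohomological sequence of~\cite{GranVdL} and~\cite[Theorem~5.3.7]{Thesis} a consequence too.

Suppose that $\Bc$ is an abelian category, such as the category of abelian objects of a semi-abelian $\Ac$; in that case $V_1f$ is written $[K,Y]$ in~\cite{Thesis}. For $M$ in $\Bc$ put $(\cdot)^*=\Hom(\cdot,M)$ and
\[
H^n(X,M)=H^{n-1}\bigl((\G X)^*\bigr)=H^{n-1}\bigl((U\G X)^*\bigr).
\]
We use the classical normalization theorem~\cite[\S3]{DoldPuppe}: for a simplicial object in an abelian category, the inclusion of the Moore complex, with boundaries $(-1)^nd_n$, into the complex with boundaries $\sum_i(-1)^i\del_i$ is a chain homotopy equivalence.

\begin{corollary}
A regular epimorphism $f\colon Y\to X$ with kernel $K$ induces an exact sequence of abelian groups, natural in $f$,
\[
0\to H^1(X,M)\to H^1(Y,M)\to\Hom\Bigl(\frac{K}{V_1f},M\Bigr)\to H^2(X,M)\to H^2(Y,M).
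\]
\end{corollary}
\begin{proof}
By the normalization theorem and Theorem~\ref{Theorem-Pushout}, $H^1(X,M)$ and $H^2(X,M)$ are the kernel and the cokernel of $\lambda_{\epsilon_X}^*$, naturally in $X$.

Let $p=\epsilon_Y$. The morphism $(Gf,1_X)\colon fp\to\epsilon_X$ induces a map of two-term complexes $\lambda_{fp}\to\lambda_{\epsilon_X}$. This is an isomorphism on kernels by Proposition~\ref{Proposition-Baer}, and on cokernels by Lemma~\ref{Lemma-Birkhoff}. So its mapping cone
\[
0\to C(fp)\to UGY\oplus C\epsilon_X\to UGX\to0
\]
is exact. As $UGX$ is projective in $\Bc$, the cone splits and stays exact under $(\cdot)^*$. Hence $H^1(X,M)$ and $H^2(X,M)$ are also the kernel and the cokernel of $\lambda_{fp}^*$.

Finally, $\lambda_p^*=i^*\circ\lambda_{fp}^*$, and the kernel of $i^*$ is $(Cf)^*$ by Lemma~\ref{Lemma-Composite}. The required sequence consists of the first five terms of the kernel-cokernel sequence of this composite of homomorphisms of abelian groups. Each step is functorial in $f$.
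\end{proof}

\end{document}
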